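\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}[1][Proof]{\textit{#1.} }
{\hfill \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\begin{document}

\title{The odd Plamenevskaya invariant is effective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the transverse class in odd Khovanov cohomology can distinguish transverse knots with the same knot type and self-linking number. For every odd $M$ we construct a knot having, for each divisor $k$ of $M$, a transverse representative of self-linking number $1$ whose class has divisibility exactly $k$.
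\end{abstract}

\section{Introduction}\label{IntroSection}

A transverse knot in the standard contact $3$-sphere has two classical invariants, its knot type and its self-linking number. They do not classify transverse knots (\cite{BM}, \cite{EH}), and a transverse invariant is called effective if it separates some pair with the same classical invariants. The transverse class in knot Floer homology is effective \cite{NOT}. For the older class found by Plamenevskaya in Khovanov cohomology \cite{Pl} the question is a well-known open problem (see \cite{LNS}, where it is shown that negative flypes do not change the class). Montes de Oca \cite{MdO} defined the analogous class $\psi$ in the odd Khovanov cohomology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}, computed it for several pairs of transverse knots, and left its effectiveness open.

In this paper we prove that the odd class $\psi$ is effective. There are two transverse knots with the same classical invariants such that $\psi$, with coefficients in $\Z/3$, is zero for one of them and non-zero for the other (Corollary~\ref{Effective}). More generally, the divisibility of the integral class separates arbitrarily many representatives of a suitable knot (Theorem~\ref{MainTheorem}). We do not settle the question for Plamenevskaya's original, even class.

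Our main tool comes from Gonz\'alez-Meneses, Manch\'on and Silvero \cite{GMS}, who identified the row of lowest quantum degree of the Khovanov complex with the cochain complex of the independence complex of the Lando graph. We apply it to a torus link whose Lando graph is a dodecagon, and for which $\psi$ is a facet of the independence complex. The next row is assembled from independence complexes of paths, and this lets us compute how the coloring group of the link maps that row to the lowest one (Theorem~\ref{TwoRows}). Lando graphs of torus links were studied in \cite{PS}, and the second row in \cite{CS} (even theory) and \cite{Manikandan} (odd theory, semiadequate diagrams). The action of the coloring group on odd Khovanov cohomology is due to Migdail and Wehrli \cite{MW}; see also \cite{Manion}.

The examples are obtained by attaching highly twisted bands to a link for which $\psi$ vanishes. Whether it still vanishes afterwards depends only on the classes of the cores of the bands in the coloring group. A smooth symmetry of the link changes these classes without changing the resulting knot type. This use of a vanishing class was suggested by contact invariants which vanish with ordinary coefficients but not with twisted ones \cite{GH}.

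The paper is organized as follows. Section~\ref{OddSection} recalls odd Khovanov cohomology, the class $\psi$ and the action of the coloring group. Section~\ref{LandoSection} contains the computation with the Lando graph. In Section~\ref{PrimitiveSection} we study the primitives of $\psi$, and in Section~\ref{BandSection} we show that they control the effect of twisted bands. The transverse knots are constructed in Section~\ref{FamilySection}.

\section{Odd Khovanov cohomology}\label{OddSection}

Let $D$ be an oriented link diagram on the oriented sphere, with writhe $w$ and $n$ negative crossings. We identify a state with the set $s$ of crossings having a $B$-label. We write $b(s)$ for its cardinality, $sD$ for the smoothed diagram and $|sD|$ for its number of circles. Orient the $A$-chord of every crossing arbitrarily, and draw the crossing so that its chord points north. The $A$-smoothing then consists of a northern and a southern arc, and the $B$-smoothing of a western and an eastern arc. The four edges at the crossing are called $\NW$, $\NE$, $\SW$ and $\SE$.

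Let $R$ be a commutative ring with unit, and let $V(s)$ be the module of $R$-linear combinations of circles of $sD$ with coefficient sum zero. The reduced odd Khovanov complex \cite{ORS} is $C(D)=\bigoplus_s\Lambda^*V(s)$, where $\Lambda^kV(s)$ has bidegree
$$
i=b(s)-n,\qquad j=w+i+|sD|-2k-2 .
$$
(This $j$ is one less than the usual reduced degree.) A generator of the highest exterior power of $V(s)$ will be called a top element.

Adding a crossing to $s$ either merges two circles or splits one. To a merge we associate the map which identifies the two circles; it kills the top element. To a splitting we associate $\omega\mapsto(\textnormal{west}-\textnormal{east})\wedge\widetilde\omega$, with $\widetilde\omega$ any lift of $\omega$; it sends top elements to top elements. Two crossings span squares of three kinds in the cube of states:
\begin{enumerate}
\item[(i)] Whether each crossing merges or splits does not depend on the other. The square anticommutes if both split, and commutes otherwise.
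\item[(ii)] Both paths consist of a merge followed by a splitting. The compositions agree up to a sign, which changes when one chord is reversed.
\item[(iii)] Both paths consist of a splitting followed by a merge, and both compositions vanish. Such a square is called a ladybug. Up to orientation-preserving homeomorphism there are two configurations of the circle and the two oriented chords involved, and reversing one chord exchanges them.
\end{enumerate}
The differential $d$ is the sum of all these maps, with signs. The product of the four signs of a square must be $+1$ if it anticommutes and $-1$ if it commutes. For ladybugs it must be $+1$ on one configuration and $-1$ on the other, so there are two possible conventions. Such signs exist, and the cohomology $H^{i,j}(D)$ is a link invariant \cite{ORS}.

Consider a family of states $s_0\sqcup t$, where $t$ runs over a collection closed under taking subsets. It spans a contractible part of the cube, so any two systems of signs obeying the rules on this part differ by a change of sign of some summands. We may therefore use any convenient signs on such a part.

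The Seifert state $o$ is the set of negative crossings. Put $\slk(D)=w-|oD|$, and let $\psi(D)$ be the top element of $o$, defined up to sign. Since every crossing joins two different Seifert circles, $\psi(D)$ is a cocycle. Its bidegree is $(0,\slk(D))$. If $D$ is a closed braid, it represents a transverse link $T$ with self-linking number $\slk(D)$, and we write $\psi(T)$ for the class of $\psi(D)$.

\begin{theorem}\emph{\cite{MdO}}\label{Invariance}
If two closed braids represent transversely isotopic links, there is an isomorphism between their integral odd Khovanov cohomologies which takes one class $\psi$ to the other, up to sign.
\end{theorem}

The unreduced complex is $C(D)\oplus C(D)\wedge p$, where $p$ is the circle through a base point, and the unreduced class is $\psi(D)\wedge p$. Hence it does not matter which version is used.

The coloring group of $D$ is the abelian group generated by its edges, with the following relations at each crossing: the two halves of the overpass are equal, and their sum equals the sum of the two halves of the underpass. Let $A(D)$ be the subgroup generated by differences of edges. An edge determines a circle in each $sD$, so a difference of edges $a$ determines an element of each $V(s)$. The map $\omega\mapsto\omega\wedge a$ commutes with $d$ and has bidegree $(0,-2)$.

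These maps make $H(D)$ a module over $\Lambda^*A(D)$, by \cite{MW}. We include a proof because we need a property of the homotopies.

\begin{proposition}\label{Sliding}
For one of the two conventions on ladybugs, right multiplication by each coloring relation has the form $d\theta+\theta d$ with $\theta(\psi(D))=0$.
\end{proposition}

\begin{proof}
Fix a crossing $v$. The combination $\NW-\NE+\SE-\SW$ is zero in every $V(s)$, so we only need to consider the difference of the two halves of the overpass. This is one of the diagonals $\NW-\SE$ and $\NE-\SW$, the same one for all crossings.

For $v\notin s$ let $f_s$ be the unsigned map from $s$ to $s\cup v$, and $\varepsilon_s$ its sign. Define a map $g_s$ in the opposite direction by the same rules, with $\textnormal{north}-\textnormal{south}$ in place of $\textnormal{west}-\textnormal{east}$. Both $g_sf_s$ and $f_sg_s$ are left multiplication by $\NW-\SE$. This element equals $\NE-\SW$ in $V(s)$ and $\SW-\NE$ in $V(s\cup v)$.

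Let $\sigma(s)$ be the number of splittings along a path from $\emptyset$ to $s$. For fixed $j$, the exterior degree at the state $s$ is $\sigma(s)$ plus a constant. Put
$$
f=\sum_s\varepsilon_sf_s,\qquad
\theta_0=\sum_s(-1)^{\sigma(s)}\varepsilon_sg_s,\qquad
\theta_1=\sum_s(-1)^{\sigma(s\cup v)}\varepsilon_sg_s .
$$
Up to a sign depending only on $j$, the map $f\theta_0+\theta_0f$ is then right multiplication by $\NE-\SW$, and $f\theta_1+\theta_1f$ is right multiplication by $\NW-\SE$.

It remains to decide which of $\theta_0$, $\theta_1$ anticommutes with the part of $d$ coming from another crossing $v'$. Reverse the two $v$-edges in the square spanned by $v$ and $v'$ at $s$. The product of the signs changes exactly when $v'$ splits at $s$ (for $\theta_0$), or when $v'$ splits at $s\cup v$ (for $\theta_1$).

A square of kind (i) remains of that kind, and it switches between commuting and anticommuting exactly when $v'$ splits. Both maps work in this case. A square of kind (ii) becomes a ladybug and imposes no condition. A ladybug becomes a square of kind (ii). Here $v'$ splits at $s$ and merges at $s\cup v$, so exactly one of the two maps works. Reversing the chord of $v'$ changes both the prescribed product and the commutation sign, so the same map works for all ladybugs. With the other convention, the other map works. Thus one convention gives the overpass.

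Finally, $g_s$ is applied to the Seifert state only when $v$ is negative, and then it merges two Seifert circles. Hence $\theta_0$ and $\theta_1$ kill $\psi(D)$.
\end{proof}

We adopt this convention from now on. Nothing is lost, because looking at the sphere from the other side exchanges the conventions and replaces a braid by a conjugate one.

\section{The Lando graph and the two lowest rows}\label{LandoSection}

The lowest value of $j$ in $C(D)$ is $j_{\min}=w-n-|\emptyset D|$. If a path from $\emptyset$ to $s$ contains $m(s)$ merges, then $\Lambda^kV(s)$ has degree
\begin{equation}\label{Depth}
j=j_{\min}+2m(s)+2\,(\operatorname{rank}V(s)-k).
\end{equation}

Suppose that $\emptyset D$ is a single circle. The Lando graph $G_D$ has one vertex for each $A$-chord, and two vertices are adjacent when the ends of their chords alternate. The number $2m(s)$ is the rank modulo $2$ of the adjacency matrix of the subgraph spanned by $s$ (\cite{CL}, \cite{Zulli}). In particular $m(s)=0$ if and only if $s$ is an independent set.

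For a graph $G$, let $P(G)$ be the exterior algebra over $R$ on symbols $x_v$, one for each vertex, modulo the products of adjacent vertices. Its differential is left multiplication by $\sum_vx_v$. This is the augmented cochain complex of the independence complex of $G$, graded by the number of vertices. The following is the theorem of \cite{GMS}, in the odd setting.

\begin{proposition}\label{Extreme}
If $\emptyset D$ is a single circle, the row $C^{*,j_{\min}}(D)$ is a copy of $P(G_D)$, with monomials of degree $k$ placed at $i=k-n$.
\end{proposition}

\begin{proof}
At the crossing $v$ put $x_v=\SW-\SE=\NW-\NE$. In $V(s)$ this element is zero if $v\notin s$, and it is $\textnormal{west}-\textnormal{east}$ if $v\in s$. If $s$ is independent, the $x_v$ with $v\in s$ form a basis of $V(s)$. By (\ref{Depth}), the row is spanned by the top elements of the independent states. Every square of independent states anticommutes, so we can take all their signs equal to $+1$.
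\end{proof}

We also need Kozlov's computation for paths \cite{Kozlov}, with explicit generators.

\begin{proposition}\label{Paths}
Let $G$ be the path with vertices $1,\dots,l$. If $l\equiv1 \pmod 3$, then $P(G)$ is acyclic. If $l=3k-1$ or $l=3k$, its cohomology is $R$, generated by $x_2x_5\cdots x_{3k-1}$. For $l=3k-1$ this class equals $(-1)^kx_1x_4\cdots x_{3k-2}$.
\end{proposition}

\begin{proof}
The complex of a disjoint union is the tensor product of the complexes. In particular it is acyclic when there is an isolated vertex. The multiples of $x_3$ form a copy of the complex of $G-\{2,3,4\}$, in which $1$ is isolated. So we can delete the vertex $3$ without changing the cohomology, and then $6$, $9$ and so on. What remains is a union of disjoint edges, plus an isolated vertex if $l\equiv1\pmod 3$. For one edge the cohomology is generated by $x_1=-x_2$. The monomials in the statement are cocycles because they are maximal independent sets.
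\end{proof}

\begin{example}\label{ExampleN}\upshape
Let $N$ be the closure of the braid $(\sigma_1^{-1}\sigma_2^{-1})^6$. Number its crossings $0,1,\dots,11$ upwards, modulo $12$, and let all chords point upwards. Call $a$, $b$, $c$ the three strands, from left to right, at the level between the crossings $11$ and $0$. They lie on different components. Orient $a$ and $b$ upwards and $c$ downwards. The negative crossings are those between $a$ and $b$, namely $0,3,6,9$.

The $A$-smoothing of each crossing $v$ is a turnback, with a lower arc $l_v$ and an upper arc $u_v$. These arcs form one circle, in the order $\dots,u_v,l_{v+2},u_{v+1},l_{v+3},\dots$. Hence the chord $v$ alternates exactly with $v\pm1$, and $G_N$ is a dodecagon. The Seifert state is independent, and
$$
\slk(N)=j_{\min}=-1,\qquad \psi(N)=\pm\, x_0x_3x_6x_9 .
$$
The braid $\sigma_1^{-1}\sigma_2^{-1}$ acts on triples of colors by a linear map of order six. So $A(N)$ is free, with basis
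$$
\alpha=a-b=x_0,\qquad \beta=b-c=x_{11}.
$$
\end{example}

\begin{theorem}\label{TwoRows}
The cohomology $H^{*,-1}(N)$ is concentrated in $i=0$, and it is free with basis $F=x_0x_3x_6x_9$ and $F'=x_2x_5x_8x_{11}$. The module $H^{0,1}(N)$ is free on one generator $y$, and
$$
y\wedge\alpha=\pm F,\qquad y\wedge\beta=\pm F' .
$$
\end{theorem}

\begin{proof}
Let $P_v$ be the complex of the path $v+2,\dots,v+10$, and $P'_v$ that of the path $v+3,\dots,v+10$. The multiples of $x_0$ in $P(G_N)$ form a copy of $P_0$, and the quotient is the complex of the path $1,\dots,11$. The first assertion follows from Propositions~\ref{Extreme} and~\ref{Paths}.

By (\ref{Depth}), the row $j=1$ has generators of two sorts. The first are given by an independent state $s$ and a vertex $v\in s$, the generator being the product of the $x_u$ with $u\in s-v$. The second are the top elements of the states with $m(s)=1$. Such a state consists of one run of two or three consecutive vertices, together with isolated vertices.

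The states with a run of three span a subcomplex. It is a sum of twelve copies of the complex of a path with seven vertices, so it is acyclic, and we pass to the quotient.

On the remaining states we choose the signs as follows. All splittings have sign $+1$. If $t$ is an independent set in the path $v+3,\dots,v+10$, the merges from $t\cup\{v\}$ and from $t\cup\{v+1\}$ to $t\cup\{v,v+1\}$ have signs $(-1)^{b(t)}$ and $(-1)^{b(t)}\kappa_v$, respectively. Here $\kappa_v=\pm1$ is the product prescribed for the ladybug formed by the chords $v$ and $v+1$. All the rules are satisfied.

These two merges set $x_v=0$ and $x_{v+1}=0$, respectively. Therefore the quotient complex is the cone of the map
$$
\bigoplus_vP_v\longrightarrow\bigoplus_vP'_v,\qquad
(\omega_v)_v\longmapsto\big(\omega_v|+\kappa_v\,\omega_{v+1}|\big)_v ,
$$
where the bar denotes restriction to the shorter path. By Proposition~\ref{Paths}, the cohomology of $P_v$ is generated by $g_v=x_{v+3}x_{v+6}x_{v+9}$, which lies in degree $i=0$. The cohomology of $P'_v$ is generated by $g_v|=-g_{v+1}|$. Hence
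$$
H^{0,1}(N)\approx\{(\lambda_v)\in R^{12}\ :\ \lambda_v=\kappa_v\lambda_{v+1}\textnormal{ for all }v\}.
$$

A rotation of the diagram takes each chord $v$ to $v+2$, so $\kappa_{v+2}=\kappa_v$ and $\prod_v\kappa_v=(\kappa_0\kappa_1)^6=1$. Thus $H^{0,1}(N)$ is free on a class $y$ with all $\lambda_v=\pm1$. Right multiplication by $x_v$ kills all generators of the row except those of $P_v$. So $y\wedge x_v=\lambda_v\,g_vx_v$, and it remains to take $v=0$ and $v=11$.
\end{proof}

\section{Primitives of the transverse cocycle}\label{PrimitiveSection}

Let $D$ be any oriented diagram. A primitive is a cochain $u\in C^{-1,\slk(D)}(D)$ with $du=\psi(D)$. If $a$ is a difference of edges, then $\psi(D)\wedge a=0$, so $u\wedge a$ is a cocycle. If $a$ is a coloring relation, then $u\wedge a=d\theta u$ by Proposition~\ref{Sliding}. We obtain a homomorphism
$$
\varphi_u\colon A(D)\longrightarrow H^{-1,\slk(D)-2}(D),\qquad \varphi_u(a)=[u\wedge a].
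$$
Let $\Phi(D)$ be the set of all these homomorphisms. It is empty if $[\psi(D)]\neq0$. Otherwise it is a coset of the group of maps $a\mapsto \zeta\wedge a$, with $\zeta\in H^{-1,\slk(D)}(D)$.

We call a move admissible if it adds a positive kink, or if it is a second Reidemeister move creating two crossings between strands on different Seifert circles. Like any Reidemeister move, it identifies the coloring groups of the two diagrams, by matching the edges outside the disk of the move.

\begin{proposition}\label{Moves}
If $D'$ is obtained from $D$ by an admissible move, then $\slk(D')=\slk(D)$. Moreover, there is a bigraded isomorphism $\rho\colon H(D)\to H(D')$ with $\rho[\psi(D)]=\pm[\psi(D')]$ and $\rho\,\Phi(D)=\pm\Phi(D')$.
\end{proposition}

\begin{proof}
It suffices to find a quasi-isomorphism $\rho$ commuting with multiplication by differences of edges outside the disk, such that $\psi(D')=\pm\rho\,\psi(D)+d\eta$, where $\eta$ is zero or a top element. Indeed, a primitive $u$ then gives a primitive $u'=\pm\rho u+\eta$ with $u'\wedge a=\pm\rho(u\wedge a)$.

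For a kink on the edge $p$, the complex $C(D')$ is the cone of the surjective map which merges a small circle $e$ with $p$. Its kernel is $C(D)\wedge(e-p)$, and we take $\rho(\omega)=\omega\wedge(e-p)$.

For the second move, let $X$ be the result of a saddle between the two strands of $D$. Smoothing the new crossings divides $C(D')$ into four parts: two copies $C_{AA}$ and $C_{BB}$ of $C(X)$, a copy of $C(D)$, and the complex $C_\circ$ of $X$ with an extra small circle. Let $C'_\circ\subset C_\circ$ consist of the elements not involving the small circle. The merge $C'_\circ\to C_{BB}$ and the splitting $C_{AA}\to C_\circ/C'_\circ$ are isomorphisms. Hence we get a quasi-isomorphism by setting $\rho(\omega)=\omega+\omega'$, where $\omega'\in C'_\circ$ is the unique element such that $d(\omega+\omega')$ has no component in $C_{BB}$. It commutes with the required multiplications.

The saddle merges two Seifert circles, so $\omega'=0$ when $\omega=\psi(D)$. If the strands are parallel, $\rho\,\psi(D)=\pm\psi(D')$. If they are antiparallel, $X$ inherits an orientation, and the top element $\eta=\psi(X)\in C_{AA}$ satisfies $d\eta=\pm\rho\,\psi(D)\pm\psi(D')$. In both cases the writhe and the number of Seifert circles are unchanged, while a kink increases both by one.
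\end{proof}

Let $J$ be obtained from $N$ by inserting, just below the crossing $0$, one more negative crossing $0'$ between $a$ and $b$. It has two components, $\slk(J)=-2$ and $j_{\min}=-4$. Call $a'$, $b'$, $c'$ its three strands just below $0'$. The new crossing imposes the relation $a'=b'$, so $A(J)$ is free on $\beta'=b'-c'$.

\begin{proposition}\label{PropJ}
The cohomology $H^{*,-4}(J)$ is free on one generator $z$, of degree $i=-1$, and $H^{-1,-2}(J)=0$. There is a primitive $u_0$ with $[u_0\wedge\beta']=\pm z$.
\end{proposition}

\begin{proof}
Let $E$ be the $A$-smoothing of $N$ at the crossing $0$. Let $\pi\colon C(N)\to C(E)$ be the projection, and grade $C(E)$ so that $\pi$ preserves degrees. The turnback slides through the two full twists, so $E$ represents the trivial link with two components and $H(E)\approx R^2$.

The lowest row of $C(E)$ is the complex of the path $1,\dots,11$, whose cohomology is generated by $\pi F'$. By Theorem~\ref{TwoRows} we have $\pi y\wedge\beta=\pm\pi F'$. It follows that $\pi F'$ and $\pi y$, of bidegrees $(0,-1)$ and $(0,1)$, form a basis of $H(E)$.

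When $0$ and $0'$ both have $A$-labels there is a small circle $e$ between them. Let $p^+$ be the edge $\NW$ of $0$ and $p^-$ the edge $\SW$ of $0'$. Changing the label of $0$ merges $e$ with $p^+$, and changing that of $0'$ merges it with $p^-$. The states containing $0'$ span a copy of $C(N)$. After adjusting the signs of the summands,
$$
\big(C(E)\wedge(e-p^+)\big)\oplus C(N)
$$
is therefore a subcomplex of $C(J)$ with acyclic quotient, and it is the cone of
$$
f\colon C(E)\longrightarrow C(N),\qquad f(\pi\omega)=\omega\wedge(p^--p^+).
$$
This formula makes sense because $p^--p^+$ vanishes on the states of $N$ containing~$0$. Inside $C(J)$, the bidegrees of $C(E)$ and $C(N)$ are shifted by $(-1,-3)$ and $(0,-1)$.

The row $j=-4$ is thus the lowest row of $C(E)$, and we take $z=\pi F'\wedge(e-p^+)$. In $A(N)$ the relations at the crossing $0$ give $p^--p^+=\pm\alpha$. So $f(\pi y)=\pm F$ in cohomology, by Theorem~\ref{TwoRows}. In particular $f$ is injective on $H^{0,1}(E)$. Since also $H^{-1,-1}(N)=0$, we get $H^{-1,-2}(J)=0$.

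Finally, $\psi(J)$ is the element $\pm F$ of $C(N)$. It has a primitive $u_0=\pm\pi y\wedge(e-p^+)+\eta$, with $\eta$ in the lowest row of $C(N)$. As $\eta\wedge\beta'=0$, we have $[u_0\wedge\beta']=\pm z$.
\end{proof}

Let $D_0=J\# N$ be the connected sum along the edges $a'$ and $a$. It has four components, containing $a$, $b$, $c$ and $c'$ respectively. We have $\slk(D_0)=-2$ and $j_{\min}=-4$, and $A(D_0)$ is free with basis $\beta'$, $\alpha$, $\beta$.

\begin{theorem}\label{Primitives}
The module $H^{-1,-4}(D_0)$ has a basis $Z_\alpha$, $Z_\beta$ such that $\Phi(D_0)$ consists exactly of the maps $\varphi_\mu$, with $\mu\in R$, given by
$$
\varphi_\mu(\beta')=Z_\alpha,\qquad \varphi_\mu(\alpha)=\mu Z_\alpha,\qquad \varphi_\mu(\beta)=\mu Z_\beta .
$$
\end{theorem}

\begin{proof}
For states $s_1$ of $J$ and $s_2$ of $N$ we have $V(s_1\cup s_2)=V(s_1)\oplus V(s_2)$. For each $j_1$, the products $\omega_1\wedge\omega_2$ with $\omega_1\in C^{*,j_1}(J)$ span a direct summand of $C(D_0)$.

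This summand is a copy of $C^{*,j_1}(J)\otimes C(N)$. To see it, note that $j_1$ and $s_1$ determine the exterior degree $k$ of $\omega_1$, and that $k$ changes parity exactly along the splittings of $J$. Keep the signs of $J$, multiply those of $N$ by $(-1)^{b(s_1)}$, and multiply those of the splittings of $N$ also by $(-1)^k$. These signs obey the rules, and they give
$$
d(\omega_1\wedge\omega_2)=d\omega_1\wedge\omega_2+(-1)^{b(s_1)}\omega_1\wedge d\omega_2 .
$$

The lowest rows of $J$ and $N$ have free integral cohomology, concentrated in one degree. By Theorem~\ref{TwoRows} and Proposition~\ref{PropJ}, the classes $z\otimes(y\wedge\alpha)$ and $z\otimes(y\wedge\beta)$ form a basis of $H^{-1,-4}(D_0)$, and
$$
H^{-1,-2}(D_0)=\big(H^{-1,-2}(J)\otimes H^{0,-1}(N)\big)\oplus\big(z\otimes H^{0,1}(N)\big)=R\,(z\otimes y).
$$

Use the signs chosen for $j_1=-4$ on the whole cube. Every map of $N$ kills $\psi(N)$, so $u=u_0\wedge\psi(N)$ is a primitive of $\psi(D_0)=\psi(J)\wedge\psi(N)$. It satisfies $\varphi_u(\alpha)=\varphi_u(\beta)=0$ and $\varphi_u(\beta')=\pm z\otimes F$. Changing the sign of $y$ if necessary, $\varphi_u(\beta')=z\otimes(y\wedge\alpha)$. Put $Z_\alpha=z\otimes(y\wedge\alpha)$ and $Z_\beta=z\otimes(y\wedge\beta)$. Up to coboundaries, the primitives are the cochains $u+\mu\,z\otimes y$, and they give the maps $\varphi_\mu$.
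\end{proof}

\section{Twisted bands}\label{BandSection}

Let $\gamma_1,\dots,\gamma_r$ be disjoint arcs in the sphere which meet a diagram $D$ only at their ends. Say that $\gamma_l$ joins the edges $p_l$ and $q_l$, and put $a_l=p_l-q_l$. Attach along each $\gamma_l$ a band, compatible with the orientation, whose half twists form $m_l$ positive crossings. Call the result $\widehat D$. The $A$-smoothing of a band crossing cuts the band, so each band adds $m_l-1$ Seifert circles and $\slk(\widehat D)=\slk(D)+r$.

\begin{theorem}\label{Bands}
Let $D$ have $n$ negative crossings, and suppose that $H^{*,j}(D)=0$ for $j<\slk(D)-2$. If $m_l\geq n+2$ for all $l$, then $[\psi(\widehat D)]=0$ if and only if some $\varphi\in\Phi(D)$ vanishes on $a_1,\dots,a_r$.
\end{theorem}

\begin{proof}
The states containing all the crossings of some band span a subcomplex lying in degrees $i\geq2$. We may work in the quotient $Q$.

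Write $Q=\bigoplus_SC_S$, where $S$ is the set of band crossings with a $B$-label. Smoothing the bands according to $S$ gives $D$ together with some small circles. Within $Q$, adding a crossing to $S$ always merges a small circle with another circle. So we can choose the signs in such a way that each $C_S$ is a sum of shifted copies of $C(D)$, and $Q$ is the total complex of the maps $C_S\to C_{S\cup e}$.

Denote by the same letter a band crossing $e$ and the difference of the two circles that it joins, taken in the direction from $p_l$ to $q_l$. The sum of these elements over the $l$-th band is $a_l$, and the map $C_S\to C_{S\cup e}$ sets $e=0$. Call a band crossing ordinary if it is not the last one of its band. Then $C_\emptyset=\bigoplus_WC(D)\wedge W$, where $W$ runs over the monomials in the ordinary crossings. If $W_0$ is the product of all of them, then $\psi(\widehat D)=\pm\psi(D)\wedge W_0$.

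Suppose that $\psi(\widehat D)=dU$, and let $\sum_Wu_W\wedge W$ be the component of $U$ in $C_\emptyset$. Then $u=u_{W_0}$ is a primitive, up to sign, and the image of this component in each $C_{\{e\}}$ is a coboundary. Taking $e$ ordinary, we see that $u_W$ is a coboundary for every $W\neq W_0$. Hence the image of $u\wedge W_0$ in $C_{\{e\}}$ is a coboundary also when $e$ is the last crossing of the $l$-th band. In that complex the ordinary crossings of this band add up to $a_l$. So the image is $\pm u\wedge a_l\wedge W_1$, where $W_1$ is obtained from $W_0$ by omitting one of them. Therefore $\varphi_u(a_l)=0$.

Conversely, let $u$ be a primitive with $\varphi_u(a_l)=0$ for all $l$. By the same computation, the image of $u\wedge W_0$ in each $C_{\{e\}}$ is a coboundary. So $\psi(\widehat D)$ is a coboundary modulo the subcomplex $Q'$ formed by the $C_S$ with $|S|\geq2$. The copies of $C(D)$ in $C_S$ have their degree $j$ raised by at least $r+2|S|$. In degree $\slk(D)+r$, the complex $Q'$ is thus filtered by rows $C^{*,j}(D)$ with $j\leq\slk(D)-4$. These are acyclic, so $[\psi(\widehat D)]=0$.
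\end{proof}

We now allow arbitrary arcs. Let $L\subset S^3$ be the link represented by $D$, and fix a base point above the sphere of the diagram. Consider paths $\nu$ from the base point to $L$, up to homotopy in the complement of $L$ with the end sliding along $L$. Let $\nu*\nu'$ be the path which first goes around the meridian determined by $\nu'$ and then follows $\nu$. These paths form the quandle of $L$, and by its Wirtinger presentation \cite{Joyce} each of them has a color in the coloring group. The straight path to an edge has that edge as its color, and
\begin{equation}\label{Quandle}
\operatorname{col}(\nu*\nu')=2\operatorname{col}(\nu')-\operatorname{col}(\nu).
\end{equation}

Let $\tau$ be an embedded arc meeting $L$ exactly at its ends. Join the base point to an interior point of $\tau$ and continue to either end, obtaining paths $\nu$ and $\nu'$. The class
$$
[\tau]=\operatorname{col}(\nu)-\operatorname{col}(\nu')\in A(D)
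$$
is well defined up to sign, and it is preserved by isotopies of $L\cup\tau$.

The bands with core $\tau$ which are compatible with the orientation of $L$ differ by full twists. We index them by $\Z$, so that adding $1$ to the index inserts a full twist with positive crossings. This indexing is unique up to translation.

\begin{corollary}\label{Arcs}
Suppose that $\slk(D)=j_{\min}+2$, and let $\tau_1,\dots,\tau_r$ be disjoint arcs as above. If bands of sufficiently large indices are attached to $L$ along these arcs, the resulting link has a transverse representative $T$, of self-linking number $\slk(D)+r$, with the following property. For every ring $R$, the class $\psi(T)$ is zero if and only if some $\varphi\in\Phi(D)$ vanishes on $[\tau_1],\dots,[\tau_r]$.
\end{corollary}

\begin{proof}
Project the arcs generically. Shorten them, one after another, by pushing a finger of $L$ along each arc until the rest of that arc has no crossings. Whenever the finger has to cross a strand of the link, first add a positive kink at its tip. The loop of the kink is a new Seifert circle, so the second Reidemeister move which follows is admissible.

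We obtain a diagram $D'$ and planar arcs $\gamma_l$, isotopic to $L$ and the arcs $\tau_l$, with $a_l=\pm[\tau_l]$. By Proposition~\ref{Moves}, Theorem~\ref{Bands} applies to $D'$, and its condition can be read in $\Phi(D)$. The diagrams $\widehat{D'}$ in that theorem realize all bands of sufficiently large indices.

Finally, Vogel's algorithm \cite{Vogel} turns any diagram on the sphere into a closed braid by second Reidemeister moves between different Seifert circles. These moves are admissible, and we let $T$ be the resulting closed braid.
\end{proof}

\section{Families of transverse knots}\label{FamilySection}

\begin{theorem}\label{MainTheorem}
Let $M$ be a positive odd integer. There is an oriented knot with transverse representatives $T_k$, one for each positive divisor $k$ of $M$, all of self-linking number $1$, such that the integral class $\psi(T_k)$ is divisible by a positive integer $q$ if and only if $q$ divides $k$.
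\end{theorem}

\begin{proof}
Let $L$ be the link represented by $D_0=J\#N$, with $J$ drawn in a small ball on the strand $a$. Let $\nu_a$, $\nu_b$, $\nu_c$, $\nu_{c'}$ be the straight paths to the edges $a$, $b$, $c$, $c'$. Their colors are
$$
a,\qquad a-\alpha,\qquad a-\alpha-\beta,\qquad a-\beta' .
$$
Given paths $\nu_0$ and $\nu_1$, define $\nu_{t+1}=\nu_{t-1}*\nu_t$ and write $\langle\nu_0,\nu_1\rangle=\nu_M$. Since $M$ is odd, this path ends on the same component as $\nu_1$. By (\ref{Quandle}), its color is $\operatorname{col}(\nu_0)+M(\operatorname{col}(\nu_1)-\operatorname{col}(\nu_0))$.

A pair of paths determines an arc. After a small perturbation, the pairs
$$
(\nu_{c'},\ \nu_b),\qquad (\nu_a,\ \langle\nu_a,\nu_{c'}\rangle),\qquad (\nu_b,\ \langle\nu_b,\nu_c\rangle)
$$
give disjoint embedded arcs $\tau_1$, $\tau_2$, $\tau_3$, with classes $\alpha-\beta'$, $M\beta'$ and $M\beta$. They join the four components of $L$ in a tree. So attaching bands along them produces a knot.

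The components of $N$ are three parallel copies of a framed unknot. Hence there is a solid torus $D^2\times S^1$ which meets $L$ exactly in the components of $b$ and $c$, both of the form $\{\textnormal{point}\}\times S^1$. Let $h$ be the diffeomorphism of $S^3$ which performs, in each disk $D^2\times\{\textnormal{point}\}$, a full twist around these two points, and which is the identity elsewhere. It preserves the orientation of $S^3$ and each oriented component of $L$.

The map $h$ respects the operation $*$, fixes $\nu_a$ and $\nu_{c'}$, and acts on the pair $(\nu_b,\nu_c)$ as the square of an Artin generator. For the appropriate direction of the twist, $h^k$ therefore adds $2k(c-b)=-2k\beta$ to the colors of both $\nu_b$ and $\nu_c$. It follows that
$$
[h^k\tau_1]=\alpha+2k\beta-\beta',\qquad [h^k\tau_2]=M\beta',\qquad [h^k\tau_3]=M\beta .
$$

Now $h^k$ takes bands along the $\tau_l$ to bands along the $h^k\tau_l$, translating their indices. Choose bands along the $\tau_l$ with indices so large that Corollary~\ref{Arcs} applies to their images under $h^k$, for each of the finitely many divisors $k$ of $M$. Let $K$ be the knot obtained from these bands. The corollary gives a transverse representative $T_k$ of $h^k(K)$, with self-linking number $-2+3=1$. As $h$ preserves the orientation of $S^3$, the oriented knot $h^k(K)$ is isotopic to $K$.

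By Theorem~\ref{Primitives}, the values of $\varphi_\mu$ on the three classes are
$$
(\mu-1)Z_\alpha+2k\mu Z_\beta,\qquad MZ_\alpha,\qquad M\mu Z_\beta .
$$
All three vanish for some $\mu$ if and only if $2k=0$ and $M=0$ in $R$. For $R=\Z/q$ this means that $q$ divides $\gcd(2k,M)=k$. To finish, recall that an integral class of a free complex vanishes with coefficients in $\Z/q$ if and only if it is divisible by $q$.
\end{proof}

\begin{corollary}\label{Effective}
The odd Plamenevskaya invariant is effective. For every odd prime $p$ there are two transverse knots with the same knot type and self-linking number, such that $\psi$ with coefficients in $\Z/p$ vanishes for exactly one of them. Moreover, $\psi$ separates arbitrarily large finite families of transverse knots with the same classical invariants.
\end{corollary}

\begin{proof}
By Theorem~\ref{Invariance}, the divisibility of $\psi$ is a transverse invariant. Take $M=p$ for the pair $T_1$, $T_p$, and $M=3^l$ for a family of $l+1$ knots.
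\end{proof}

\begin{remark}
Attaching only the first band, along $\tau_1$ or along $h\tau_1$, gives two transverse links with three components, of the same link type and the same total self-linking number. By the same computation, the integral class $\psi$ is zero for the first and has infinite order for the second. We have not compared the self-linking numbers of their individual components.
\end{remark}

\begin{remark}
The symmetry $h$ acts trivially on the coloring group modulo $2$, where odd and even Khovanov cohomology agree. Accordingly, $\psi(T_k)$ is non-zero modulo $2$ for every $k$, and the argument gives no information on the effectiveness of the even class.
\end{remark}

\end{document}
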